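\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\qf}[1]{\langle#1\rangle}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Eichler's theorem in polynomial time}
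\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to find an isometry between two indefinite lattices of fixed rank $n\geq3$ over a fixed totally real field, given the primes dividing their determinants. The lattices may be anisotropic. The algorithm is randomized, and its expected time is polynomial in the input length and in $2^\omega$, where $\omega$ counts the primes at which the lattices are anisotropic. This is polynomial time when $n\geq5$, and polynomial time on average over determinants when $n=3$ or~$4$. The same bound holds for finding generators of ideals in indefinite quaternion orders. The analysis uses the recently obtained zero-free half-plane for Hecke $L$-functions.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
The purpose of this paper is to turn the classification of indefinite lattices into a fast way of finding isometries between them. The classification is local. One compares the lattices at each prime, over $\Z_2$ by the Conway-Sloane calculus \cite[Ch.~15]{SPLAG}, which Allcock, Gal and Mark proved correct \cite{AGM}. One then checks a condition on spinor norms. If the rank is at least~$3$ and these tests are passed, Eichler's theorem \cite{Eichler} says that an isometry exists.

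But the tests do not produce one. The problem of finding it goes back to Gauss's treatment of ternary forms. It is hardest when the lattices have no isotropic vectors, because then there are no hyperbolic planes to split off and no unipotent isometries to compute with. Even one isometry of infinite order is hard to write down.

Fix a totally real number field $F$, such as $\Q$. A lattice over its ring of integers is \emph{indefinite} if it is indefinite at some real place. Its \emph{bad primes} are the dyadic primes and the primes at which it is not unimodular. For an integral lattice $L$ these are the primes dividing $2\det L$.

\begin{theorem}[Isometries]
\label{thm-main}
Fix $F$ and $n\geq3$. There is a randomized algorithm which, given indefinite lattices $L,L'$ of rank~$n$ and their bad primes, decides whether they are isometric, and if so finds an isometry. Its answer is always correct. Its expected running time is polynomial in the length of the input and in $2^\omega$, where $\omega$ is the number of finite primes at which $L$ is anisotropic.
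\end{theorem}

When $n\geq5$ we have $\omega=0$. This case still includes anisotropic lattices, such as those defining compact arithmetic hyperbolic orbifolds. For integral lattices of rank $3$ or~$4$, the number $2^\omega$ is at most the number of ideals dividing $2\det L$. Every fixed power of the divisor function has polylogarithmic mean value, so our bound is polynomial on average over determinants, even if one takes the worst lattices of each determinant.

\begin{theorem}[Principal ideals]
\label{thm-pip}
Fix $F$. Suppose given a quaternion algebra over $F$ that is split at some real place, an Eichler order in it with factored discriminant, and an invertible right ideal $I$ of this order. Then one can decide whether $I$ is principal, and if so find a generator, in expected time polynomial in the length of the input and in $2^\omega$. Here $\omega$ is the number of finite primes at which the algebra ramifies.
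\end{theorem}

The isometry and the generator are written out in full, not left as products of powers. No factoring oracle or quantum computation is used, and the norm of $I$ need not be factored. Both theorems come from a constructive form of strong approximation, Theorem~\ref{thm-approximation}.

Siegel \cite{Siegel} bounded the size of the smallest isometry between two $\Z$-lattices. Dietmann \cite{Dietmann} in many cases, and Li and Margulis \cite{LM} in general, gave bounds polynomial in the height. Searching up to such a bound takes exponential time. Practical methods for indefinite lattices appear in \cite{DH}, and some isotropic instances from cryptography are solved in \cite{KLS}. For ideals, Kirschmer and Voight \cite{KV} gave an enumeration algorithm with no time bound, and Page \cite{Page} gave one whose running time is heuristically subexponential. We know of no earlier polynomial bound for either problem in the anisotropic case, even over $\Q$ with $\omega=2$.

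The closest methods concern \emph{definite} quaternion algebras over $\Q$. They are the heuristic path-finding algorithms of Petit, Lauter and Quisquater \cite{PLQ} and of Kohel, Lauter, Petit and Tignol \cite{KLPT}, and Wesolowski's version of the latter \cite{Wesolowski}, proved under GRH for algebras of prime discriminant. From them we take the idea of working in a quadratic subfield of small discriminant and guessing until some number is prime. The new ingredients are the unit \eqref{EqUnit} below, a form of the norm equation that a sieve can handle uniformly, and the treatment of unfactored denominators. Here is an informal account of how they fit together.

\smallskip
\emph{Units:}
The spin group of a ternary space is the norm~$1$ group of a quaternion algebra $K\oplus Kj$, where $K/F$ is a quadratic extension with norm $N$, and $j^2=\beta$. Choose an integer $z$ of $K$ and a modulus $M$. Suppose we can solve
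\begin{equation}
\label{EqLinear}
N(z)\,m-\beta M^2\ell=1
\end{equation}
in integers $m,\ell$ of $F$ whose product is the norm of an integer $w$ of~$K$. Then
\begin{equation}
\label{EqUnit}
u=1+(z-\bar z)(zm+Mwj)
\end{equation}
has norm~$1$ and is congruent to $z/\bar z$ mod~$M$. For example, take $K=\Q(i)$, $\beta=3$, $z=2+i$ and $M=7$. We have $5\cdot500-147\cdot17=1$ and $500\cdot17=N(92+6i)$. This gives
\[
u=(-999+2000i)+(-84+1288i)j,
\]
which is $2+5i\equiv z/\bar z$ mod~$7$. These units take over the role that unipotent elements play for isotropic lattices. It is important that $w$ is subject to no congruence condition.

\smallskip
\emph{The norm equation:}
To solve \eqref{EqLinear} we choose $m$ at random among norms, until $\ell$ is a split prime. Iwaniec's half-dimensional sieve \cite{Iwaniec} shows that this happens often. The factor $N(z)$ confines $\ell$ to a progression with a very large modulus, which we can only control on average. So we write $z$ mod~$M$ as a product of two random residues and treat each of them separately.

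\smallskip
\emph{Good primes:}
It is easy to find a rational isometry that matches two lattices at their bad primes. It has new denominators, which we cannot factor. But the denominators themselves provide a quadratic extension of $F$ over which the space is isotropic, and in which their prime factors split. Over this extension we write the required correction as a short product of conjugates of elements $z/\bar z$. Then we replace each factor by a unit \eqref{EqUnit}. The passage from a torus to its normal closure follows the usual proof of strong approximation \cite{Kneser}.

\medskip
Section~\ref{sec-picture} discusses the scope of the results, and section~\ref{sec-preliminaries} sets up conventions. In section~\ref{sec-models} we find the field $K$, and in section~\ref{sec-units} we construct the units. Section~\ref{sec-good} deals with the good primes, and section~\ref{sec-isometries} proves the two theorems above. The sieve argument, which proves Theorem~\ref{thm-norm-equation}, is left for the last section.

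\section{The wider picture}
\label{sec-picture}

\noindent
Nothing later depends on this section, which explains what the theorems do and do not say.

Three global questions motivate the local calculus in \cite[\S2]{AGM}: whether two lattices are isometric, whether one is a summand of another, and whether one is a primitive sublattice of another. Theorem~\ref{thm-main} supplies a witness for the first. Corollary~\ref{cor-sublattices} converts local witnesses into global ones for the other two, in codimension${}\geq3$. We ask only for some isometry, not a smallest one. Equivalence problems with side conditions are a different matter; see Hartung and Schnorr \cite{HS}, who proposed cryptographic schemes based on them.

The factor $2^\omega$ has a single source. The field $K$ must be nonsplit at each anisotropic prime, so its discriminant is typically about $2^\omega$ or more, and we search through its ideal classes. We have not been able to remove this factor. In particular, for ranks $3$ and~$4$ and determinants with exceptionally many prime factors, we do not obtain polynomial time, and Page's heuristic bound can be smaller than ours. We also keep $F$ and $n$ fixed. We make no attempt to compute the exponents, or to make the algorithm practical.

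The time bounds use a zero-free half-plane for finite-order Hecke $L$-functions, stated as Theorem~\ref{thm-zero-free}. This is a result of 2026, and its proofs are at present in preprint form. Any fixed half-plane $\operatorname{Re}s>1-\e$ would serve, so our theorems also follow from GRH. The correctness of the outputs does not depend on it.

\section{Preliminaries}
\label{sec-preliminaries}

\noindent
From now on $F$ is a fixed totally real field of degree $r$, with ring of integers $\oo$, and $n\geq3$ is fixed. Constants, polynomials and the word ``bounded'' may depend on $F$ and~$n$. We write $\nm{\fa}$ for the absolute norm of an ideal or element, $\varphi(\fa)$ for the order of $(\oo/\fa)^\times$, and $x_v$ for the image of $x$ at an infinite place~$v$. The set of real places is written $\infty$. An element of $F$ is \emph{factored} if its prime ideal factors are known.

Quadratic spaces are nondegenerate, and $Q(x)=x\cdot x$. A \emph{lattice} on a space $V$ is a finitely generated $\oo$-module spanning it, given by a $\Z$-basis. We write $\tau_x$ for the reflection in $x$, and $\theta$ for the spinor norm, so that $\theta(\tau_x)=Q(x)$. The rotations of spinor norm~$1$ form the group $O'(V)$. Our reference for quadratic forms is \cite{OMeara}.

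``We can find'' means that a randomized algorithm finds a correct answer, of polynomial length, in expected polynomial time. From Lemma~\ref{lem-model} onward the polynomials may also involve $2^\omega$. We use the following standard tools without comment (see \cite{Cohen}): linear algebra over $\Z$, reduced bases and shortest vectors in bounded dimension, primality tests, square roots in finite fields and number fields, ideal arithmetic, and the Chinese remainder theorem. Given ideals $\fa$ and $\fn$, repeated gcds split $\fa$ into its \emph{$\fn$-part} and a part prime to $\fn$, without factoring. Over a completion $F_\fp$ we can diagonalize a form, compute its invariants, and find a nonzero vector of any norm that occurs. For this one works mod~$\fp$, or searches modulo a bounded power of a dyadic $\fp$, and uses Hensel's lemma.

Since $F$ is fixed, its ideal classes and units are known. So we can find generators of principal ideals and square roots of square ideals. Fix a finite set $S_0$ of primes that contains the dyadic ones and generates the narrow class group. For $S\supseteq S_0$ we can find generators for the $S$-units, and a totally positive generator of any fractional ideal of $\oo[1/S]$.

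We say that two $\fp$-adic objects are \emph{close} if they are congruent modulo a sufficiently high power of~$\fp$. Each approximation argument below involves a bounded number of operations, and divides only by quantities whose valuations are polynomially bounded. This is automatic for nonzero algebraic numbers of bounded degree and polynomial length. So a polynomially bounded power always suffices, and the same applies with an unfactored ideal in place of~$\fp$.

For example, suppose rotations $\sigma_\fp$ of $V_\fp$ are given for $\fp\in S$. Write each as a product of $2n$ reflections by restoring the members $x$ of an orthogonal basis one at a time. At each stage use whichever of $\sigma_\fp x\pm x$ has the norm of smaller valuation; the two norms add up to $4Q(x)$. Applying the Chinese remainder theorem to the reflecting vectors gives a rotation of $V$ close to every $\sigma_\fp$. We refer to this as \emph{weak approximation}.

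\begin{theorem}[Zero-free half-plane]
\label{thm-zero-free}
No finite-order Hecke $L$-function of $F$ has a zero with $\operatorname{Re}s>31/32$.
\end{theorem}

For $F=\Q$ this is due to OpenAI \cite{OpenAI}, with $7/8$ in place of $31/32$. For general $F$ it is due to Cureton and Thorner \cite{CT}; Liu \cite{Liu} improves the constant. By the explicit formula \cite[Ch.~5]{IK}, a ray class character $\chi$ modulo $\mathfrak m\infty$ satisfies
\begin{equation}
\label{EqPrimes}
\sum_{\nm{\fp}\leq x}\chi(\fp)\log\nm{\fp}
=\delta_\chi x+O\bigl(x^{31/32}\log^2(x\nm{\mathfrak m})\bigr),
\end{equation}
where $\delta_\chi$ is $1$ for trivial $\chi$ and $0$ otherwise.

\begin{lemma}
\label{lem-primes}
Let $T$ be a finite set of primes with product $\ft$, and choose a square class $c_v$ of $F_v^\times$ for each $v\in T\cup\infty$. Then we can find $a\in\oo$ that lies in these classes and has just one prime factor outside~$T$. If the $c_\fp$ are classes of units, then some such $a$ has its conjugates bounded by a polynomial in $2^{|T|}$ and $\log\nm{2\ft}$.
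\end{lemma}

\begin{proof}
We may add the dyadic primes to $T$, assigning them unit classes. Choose $a_0\in\oo$ in the given classes, with valuations $0$ or~$1$ on $T$. Write $(a_0)=\fa\fb$, where $\fa$ is the $\ft$-part. Let $G$ be the group of ideals prime to $\ft$, modulo those having a generator that is a square at every $v\in T\cup\infty$. It is a quotient of the ray class group modulo $4\ft\infty$, of order ${}\ll2^{|T|}$. By \eqref{EqPrimes}, once $x$ exceeds a polynomial in $2^{|T|}$ and $\log\nm{2\ft}$, the class of $\fb$ contains ${}\gg x/(2^{|T|}\log x)$ primes $\fl$ of norm${}\leq x$. Each $\fa\fl$ has a generator in the given square classes. After multiplication by the square of a unit, its conjugates are ${}\ll(x\nm{\fa})^{1/r}$. This proves the second claim.

For the first, let $x$ be a large fixed power of $\nm{4\ft}$. The conditions at $T$, including the valuations, define a union of classes of $\fa$ modulo $4\ft\fa$, of density at most $2^{-|T|}$. It has ${}\ll x/2^{|T|}$ elements in the cube just described, and we can sample them almost uniformly. A sample has the required form with probability ${}\gg1/\log x$.
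\end{proof}

\section{Rational models}
\label{sec-models}

\noindent
In this section we work over $F$. The aim is to find a ternary subspace whose quaternion algebra contains a field of small discriminant. The first lemma adapts Simon's method \cite{Simon} of reducing a unimodular lattice with respect to a majorant.

\begin{lemma}[Rational isometries]
\label{lem-rational}
Suppose $V,V'$ are isometric spaces of dimension $n$, each containing a lattice with known bad primes. Then we can find an isometry between them.
\end{lemma}

\begin{proof}
Let $H$ be the sum of $V$ and the negative of $V'$. It is hyperbolic. Take the sum of the two lattices, and at each bad prime replace it by the span of a local hyperbolic basis. This gives a unimodular lattice $\Lambda$ on~$H$. Diagonalize $Q=\sum e_ix_i^2$ over $F$, and put $P=\sum_{v,i}|e_{i,v}|x_{i,v}^2$. This is a positive definite form on the $\Z$-module $\Lambda$, whose determinant depends only on $F$ and $\dim H$. Find a reduced basis for it, using a rational approximation to~$P$.

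If a basis vector has $P(x)<1$, then $Q(x)$ is an integer whose conjugates all lie in $(-1,1)$, so $x$ is isotropic. Otherwise all the basis vectors have bounded length, because the product of their lengths is bounded. Their inner products in $\oo$ then lie in a fixed finite set, so some bounded combination of them is isotropic. Either way we find an isotropic vector~$x$. We repeat this with the unimodular lattice $(\Lambda\cap x^\perp)/(\Lambda\cap Fx)$, and so obtain a hyperbolic basis of~$H$.

This basis lets us parametrize a dense open part of one of the two families of maximal isotropic subspaces, by skew-symmetric matrices. Both families contain graphs of isometries $V\to V'$, since composing with a reflection changes the family. Being a graph amounts to the nonvanishing of a polynomial of bounded degree. So a skew-symmetric matrix with bounded integer entries gives one.
\end{proof}

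We call a space \emph{described} if we know a finite set $S\supseteq S_0$ outside which its completions contain unimodular lattices, an $S$-unit representing its determinant, and its isometry classes at $S\cup\infty$. A lattice with known bad primes describes its space: for the determinant use a basis over $\oo[1/S]$.

\begin{lemma}
\label{lem-split-off}
Suppose $V$ is a described space of dimension${}\geq2$, and that $V_v$ represents the square class $c_v$ for each $v\in S\cup\infty$. Then we can find a factored $a\in\oo$ in these classes with $V\cong\qf{a}\oplus V_1$, and a description of $V_1$ that uses one more prime.
\end{lemma}

\begin{proof}
Take $a$ from Lemma~\ref{lem-primes}, with new prime $\fl$. Outside $S\cup\{\fl\}$ it is a unit, so a unimodular lattice represents it, with unimodular complement. At $\fl$ it is represented because $V_\fl$ is isotropic if $\dim V\geq3$, and by Hilbert reciprocity if $\dim V=2$. Now use the Hasse-Minkowski theorem. The local classes of $V_1$ are determined by Witt cancellation.
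\end{proof}

\begin{lemma}[A ternary subspace]
\label{lem-model}
Suppose $V$ is an indefinite space of dimension $n$, containing a lattice with known bad primes, and anisotropic at $\omega$ finite primes. Then we can find a subspace
\[
U=\qf{\lambda,\,d\lambda,\,de}
\]
of $V$, with $\lambda,d,e\in\oo$ factored, that is indefinite at every real place where $V$ is. Furthermore, $d$ is totally positive, and its conjugates are bounded by a polynomial in $2^\omega$ and the length of the input.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-split-off} $n-3$ times. At each place of $S\cup\infty$ where the current space is isotropic, take $c_v$ to be the norm of an anisotropic vector orthogonal to a hyperbolic plane. Then the complement is still isotropic there. We arrive at a described ternary space $U$, with the required behavior at the real places and at most $\omega+n-3$ anisotropic primes. Let $e\in\oo$ represent its determinant.

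By Lemma~\ref{lem-primes} there is a totally positive $d$ of the stated size such that $-d$ is a nonsquare at each of these anisotropic primes. We find and factor it by exhaustive search, and add its factors to~$S$. An anisotropic ternary space over $F_\fp$ represents every square class except that of minus its determinant. So $U$ represents $de$ everywhere locally, hence globally. The complement of $\qf{de}$ is a described plane of determinant $d$, and Lemma~\ref{lem-split-off} expresses it as $\qf{\lambda,d\lambda}$. We now have a diagonal space with factored entries that is isometric to $V$, and Lemma~\ref{lem-rational} finds an isometry.
\end{proof}

Put $K=F(\sqrt{-d})$ and $\beta=-\lambda de$. The even Clifford algebra of $U$ is
\[
B=K\oplus Kj,\qquad j^2=\beta,\qquad jx=\bar xj\quad(x\in K),
\]
with $\nrd(x+yj)=N(x)-\beta N(y)$. The real places with $\beta_v>0$ are exactly those where $V$ is indefinite. Each $\alpha\in B^\times$ acts on $U$ by conjugation, as a rotation of spinor norm $\nrd\alpha$. We let it act trivially on $U^\perp$. Elements of $K^\times$ then act as rotations of the plane $W=\qf{\lambda,d\lambda}$.

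\section{Units and norms}
\label{sec-units}

\noindent
In this section we construct elements of $B$ with prescribed norm or prescribed residue. Write $\oo_K$ for the integers of the totally imaginary field $K$, and $\Delta\geq3$ for the absolute value of its discriminant. By Lemma~\ref{lem-model} we may spend time polynomial in~$\Delta$. In particular we can compute with
\[
c=\Delta!\,.
\]
Everything rests on the following theorem.

\begin{theorem}[The norm equation]
\label{thm-norm-equation}
Suppose $b\in\oo$ is divisible by $c$ and positive at some real place, and $\rho\in\oo$ is totally positive with $\rho\equiv1$ mod~$b$. Put $Z=\nm{b\rho}$. There is a randomized algorithm, running in time polynomial in $\Delta$ and the length of the input, which takes a class in $(\oo_K/Z)^\times$ and either fails or returns a representative $z$ of it and elements $\xi,\eta\in K^\times$ with
\[
N(\xi),\,N(\eta)\in\oo
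\qquad\text{and}\qquad
N(z)N(\xi)-bN(\eta)=\rho.
\]
For a uniformly random class it fails with probability at most $1/4$.
\end{theorem}

The proof is analytic, and independent of the rest of the paper apart from \eqref{EqPrimes}. We postpone it to section~\ref{sec-sieve}. The elements $\xi,\eta$ need not be integral, because $K$ may have many ideal classes. The factor $c$ repairs this.

\begin{lemma}
\label{lem-integral}
Given $\xi\in K^\times$ with $N(\xi)\in\oo$, we can find $w\in\oo_K$ with $N(w)=c^2N(\xi)$.
\end{lemma}

\begin{proof}
Let $\fb$ be the denominator ideal of $\xi$. Since $N(\xi)$ is integral, $\xi\in\bar\fb\fb^{-1}$. Let $\alpha\in\fb$ be a nonzero element minimizing $\sum_v|\alpha_v|^2$. By Minkowski's theorem and the inequality of arithmetic and geometric means, $(\alpha)=\fb\fk$ with $\nm{\fk}\leq\sqrt\Delta$. Then $\xi\alpha/\bar\alpha$ lies in $\fk\bar\fk^{-1}$, and $\bar\fk$ divides~$c$. Take $w=c\,\xi\alpha/\bar\alpha$.
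\end{proof}

\begin{lemma}[Lifting from the torus]
\label{lem-torus}
Given a positive integer $M$ and $z_0\in\oo_K$ prime to $M$, we can find $u\in\oo_K\oplus\oo_Kj$ with $\nrd u=1$ and $u\equiv z_0/\bar z_0$ mod~$M$. The factorization of $M$ is not needed.
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm-norm-equation} with $b=\beta M^2c^2$ and $\rho=1$. Change $z_0$ modulo $M$ to make it prime to~$Z$. Write it as $z_1z_2$ mod~$Z$, with $z_1$ a uniformly random unit. Then $z_2$ is uniformly random too, so with probability${}\geq1/2$ the algorithm succeeds for both. It is enough to lift each $z_i/\bar z_i$ and multiply the results.

So suppose $am-b\ell=1$, where $a=N(z)$, $m=N(\xi)$ and $\ell=N(\eta)$. Lemma~\ref{lem-integral} gives $w\in\oo_K$ with $N(w)=c^2m\ell$. Put $s=z-\bar z$ and define $u=(1+szm)+sMwj$, as in \eqref{EqUnit}. Since $\bar s=-s$,
\[
N(1+szm)=1+s^2m-s^2am^2=1+N(s)\,bm\ell=1+\beta N(sMw).
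\]
So $\nrd u=1$. Modulo $M$ we have $m\equiv1/z\bar z$, hence $u\equiv1+s/\bar z=z/\bar z$.
\end{proof}

\begin{lemma}[Prescribed norms]
\label{lem-norms}
Suppose $\mu\in F^\times$ is positive wherever $\beta$ is negative, and is a square at each prime of a given finite set~$S$. Then we can find $\alpha\in B$ of norm $\mu$, whose action on $V$ is close to the identity at each $\fp\in S$. The factorization of $\mu$ is not needed.
\end{lemma}

\begin{proof}
First we ignore $S$. Put $b=\beta c^2$, which is factored. At each prime dividing $b$, and at each real place, $B$ has a local element of norm $1/\mu$. Approximating the former and matching the signs of the latter, we find $\alpha_0\in B$ such that $\rho=\mu\nrd\alpha_0$ is totally positive and congruent to $1$ mod~$b$ at the primes dividing~$b$. After multiplying $\alpha_0$ by a scalar congruent to $1$ mod~$b$, we also have $\rho\in\oo$. Theorem~\ref{thm-norm-equation} provides the element $z\xi+c\eta j$ of norm~$\rho$. Dividing by $\alpha_0$ gives $\alpha_1$ of norm~$\mu$.

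For $\fp\in S$, choose the square root $s_\fp$ of $\mu$ for which $2s_\fp+\tr\alpha_1$ has the smaller valuation. Then $s_\fp+\alpha_1$ is invertible, since its norm is $s_\fp(2s_\fp+\tr\alpha_1)$. Choose $s\in F$ close to every $s_\fp$. The element
\[
\alpha=\alpha_1\,\frac{s+\bar\alpha_1}{s+\alpha_1}=s+\frac{\mu-s^2}{s+\alpha_1}
\]
has norm $\mu$ and is close to a scalar at each $\fp\in S$.
\end{proof}

\section{Good primes}
\label{sec-good}

\noindent
In this section $V$ is as in Lemma~\ref{lem-model}, $L$ and $L'$ are lattices on it, and $S$ is a finite set containing their bad primes. We show how to match the lattices outside $S$ while barely moving anything at~$S$. Let $\fn$ be the part prime to $S$ of the annihilator of $(L+L')/L$. Its prime factors are the $\fp\notin S$ with $L_\fp\neq L'_\fp$. We do not know them.

\begin{lemma}
\label{lem-matching}
We can find a rotation $g$ of $V$ with $gL'_\fp=L_\fp$ for all $\fp\mid\fn$. If $\fn\neq\oo$, we can also find a plane $P\subseteq V$ of determinant $-(1-q)$, such that for every $\fp\mid\fn$ the lattice $L_\fp\cap P_\fp$ is unimodular and $q$ has positive valuation.
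\end{lemma}

\begin{proof}
Let $\fs$ be the ideal generated by the inner products between $L$ and~$L'$. At $\fp\mid\fn$, the norms of the vectors of $L+L'$ generate~$\fs$. Choose $x\in L'$ and $y\in L$ at random modulo $\fn$, until $Q(x+y)$ generates $\fs$ at every $\fp\mid\fn$. This can be tested by a gcd. The probability of success is at least $\prod_{\fp\mid\fn}(1-2/\nm{\fp})$, whose reciprocal is polynomial in $\log\nm{2\fn}$.

Fix $\fp\mid\fn$, with uniformizer $\pi$, and write $\fs_\fp=(\pi^{-k})$. If $k=0$ then the lattices agree at $\fp$, and $\tau=\tau_{x+y}$ preserves them. (This case arises when we iterate.) Suppose $k>0$, so that $x\cdot y$ has valuation~$-k$. Self-duality gives $\pi^kL'_\fp\subseteq L_\fp$ and $\pi^kL_\fp\subseteq L'_\fp$. The pairs $\{\pi^kx,y\}$ and $\{x,\pi^ky\}$ therefore span unimodular summands of $L_\fp$ and $L'_\fp$. Both summands lie on the plane $P$ spanned by $x$ and~$y$. The number $t=(Q(y)-Q(x))/Q(x+y)$ is divisible by $\pi^k$, and
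\[
\tau x=tx-(1-t)y,\qquad \tau y=-ty-(1+t)x.
\]
So $\tau$ carries the second summand to the first, while fixing $P^\perp$. Hence replacing $L'$ by $\tau L'$ lowers the number of generators of $L'_\fp/(L_\fp\cap L'_\fp)$ by one.

We repeat this $2n$ times, always with the original $\fn$, and take $g$ to be the product of the reflections. For $P$ we use the plane from the first step, with $q=Q(x)Q(y)/(x\cdot y)^2$.
\end{proof}

For $\fp\notin S$, define the \emph{parity} $\e_\fp(L',L)\in\Z/2$ as the valuation of the spinor norm of any isometry $L'_\fp\to L_\fp$. This is well defined because $O(L_\fp)$ is generated by reflections in vectors of unit norm \cite[92:4]{OMeara}. It vanishes unless $\fp\mid\fn$, and then it can be read from $\theta(g)$.

The rotation $g$ does not solve our problem, because it has denominators of its own. We will imitate it by a product of the units from Lemma~\ref{lem-torus}.

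\begin{lemma}[Short products]
\label{lem-products}
Suppose $[E:F]\leq2$ and an isotropic vector of $V_E$ is given. Let $t_1,t_2\in K\setminus F$ have norm~$1$ and different traces. Then we can express any element of $O'(V_E)$ as a product of boundedly many factors $ht_i^{\pm1}h^{-1}$, with $h\in O(V_E)$.
\end{lemma}

\begin{proof}
``Generic'' choices below avoid a hypersurface of bounded degree, so they can be made by a bounded search. The given vector lets us parametrize the isotropic cone. A generic isotropic vector has anisotropic projection to $W_E^\perp$, so together with $W_E$ it spans a nondegenerate isotropic ternary space. Write this space as $H\oplus Ex_0$, where $H$ has a hyperbolic basis $f,f'$, and put $V_0=H^\perp\subseteq V_E$. For $x\in V_0$, let $T(x)$ and $T'(x)$ be the Eichler transformations fixing $f$ and $f'$. They are additive in~$x$. For anisotropic $x$, the even Clifford algebra of $H\oplus Ex$ is $M_2(E)$, the group $O'(H\oplus Ex)$ is the image of $SL_2(E)$, and the elementary matrices act as the $T(sx)$ and $T'(sx)$, with $s\in E$.

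When $x=x_0$, this matrix algebra contains $t_1$ and $t_2$ as nonscalar matrices of determinant~$1$. So for any $s\neq0$ they are conjugate under $GL_2(E)$ to the matrices on the left side of
\[
\begin{pmatrix}\tr t_1&-s\\1/s&0\end{pmatrix}
\begin{pmatrix}\tr t_2&-s\\1/s&0\end{pmatrix}^{-1}
=\begin{pmatrix}1&s(\tr t_1-\tr t_2)\\0&1\end{pmatrix}.
\]
Thus each $T(sx_0)$ is a product of two factors of the required kind. The images of $x_0$ under generic reflections of $V_0$, together with $x_0$, span~$V_0$. By conjugation and additivity we obtain every $T(x)$. Exchanging $f$ and $f'$ gives every $T'(x)$. Each element of $SL_2(E)$ is a product of four elementary matrices, so we also obtain every element of every $O'(H\oplus Ex)$.

Now take any element of $O'(V_E)$. After multiplying by a generic $T(x)$, we may suppose the image of $f$ is not orthogonal to~$f'$. Multiplying by some $T'(x)$ returns it to the line $Ef$, and then some $T(x)$ returns the image of $f'$ to $Ef'$. The result is a rotation of $H$ times an even number of reflections $\tau_x$ of~$V_0$. For each such $x$ choose $y\in H$ with $Q(y)=Q(x)$, so that $\tau_x\tau_y\in O'(H\oplus Ex)$. Removing these factors leaves an element of $O'(H)\subseteq O'(H\oplus Ex_0)$.
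\end{proof}

\begin{theorem}[Clearing denominators]
\label{thm-clearing}
Suppose $\e_\fp(L',L)=0$ for all $\fp\notin S$. Then we can find $\gamma\in O'(V)$ that is close to the identity at each $\fp\in S$ and satisfies $\gamma L'_\fp=L_\fp$ for all $\fp\notin S$.
\end{theorem}

\begin{proof}
We may suppose $\fn\neq\oo$. Take $g$, $P$ and $q$ from Lemma~\ref{lem-matching}, and put $E=F(\sqrt{1-q})$. Then $P_E$ is a hyperbolic plane with known isotropic lines. If $E\neq F$, the binomial series for $\sqrt{1-q}$ embeds $E$ in $F_\fp$ for all $\fp\mid\fn$ at once. We can compute these embeddings modulo powers of~$\fn$.

By hypothesis, the $\fn$-part of the ideal of any representative of $\theta(g)$ is a square. So we can find a representative $s$ that is a unit at all $\fp\mid\fn$. Let $g_0$ be the rotation of $P_E$ with eigenvalues $s$ and $1/s$. It has spinor norm~$s$. It preserves $L_\fp$ for $\fp\mid\fn$, because a unimodular lattice on a hyperbolic plane is, at an odd prime, the sum of its intersections with the isotropic lines. Therefore $g_0g$ lies in $O'(V_E)$ and carries $L'_\fp$ to $L_\fp$ for all $\fp\mid\fn$.

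Apply Lemma~\ref{lem-products} to the two elements $z/\bar z$ with $z=1+k\nm{\fn}\sqrt{-d}$ and $k=1,2$. We get
\[
g_0g=\prod_ih_i\,(z_i/\bar z_i)\,h_i^{-1},
\]
where each $z_i\in\oo_K$ is prime to~$\fn$. Write $h_i$ as a product of reflections over $E$, and replace $\sqrt{1-q}$ in the reflecting vectors by an approximation in~$F$. This gives $h_i'\in O(V)$, close to $h_i$ at every $\fp\mid\fn$.

Let $M$ be a high power of a positive integer that is divisible by $\fn$, by the primes of $S$, and by enough denominators that the following holds. For $\fp\nmid M$, the lattice $L_\fp$ is preserved by all the $h_i'$ and by all norm~$1$ elements of $\oo_K\oplus\oo_Kj$. Choose $z_i'$ congruent to $z_i$ modulo the $\fn$-part of $M$, and to $1$ modulo the rest of~$M$. Lift $z_i'/\bar z_i'$ to $u_i$ by Lemma~\ref{lem-torus}, and put
\[
\gamma=\prod_ih_i'u_ih_i'^{-1}\in O'(V).
\]
At $\fp\mid\fn$ this is close to $g_0g$, so it carries $L'_\fp$ to~$L_\fp$. At the other primes dividing $M$ it is close to the identity. At the primes not dividing $M$, each factor preserves~$L_\fp$. Since $L_\fp=L'_\fp$ for $\fp\notin S$ not dividing $\fn$, the proof is complete.
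\end{proof}

\section{Isometries}
\label{sec-isometries}

\noindent
We can now state the result behind the theorems of the introduction. Its three hypotheses are plainly necessary. The case $L=L'$ and $\mu=1$ is the strong approximation theorem \cite[104:4]{OMeara}. The precision demanded at $S$ is part of the input, given as a modulus.

\begin{theorem}[Strong approximation]
\label{thm-approximation}
Suppose $L,L'$ are lattices on an indefinite space $V$ of dimension $n$, and $S$ is a given finite set containing their bad primes. Suppose given rotations $\sigma_\fp$ of $V_\fp$ for $\fp\in S$, and $\mu\in F^\times$ such that
\begin{enumerate}
\item $\mu$ is positive wherever $V$ is definite;
\item $\theta(\sigma_\fp)$ is the square class of $\mu$, for each $\fp\in S$;
\item the valuation of $\mu$ is $\e_\fp(L',L)$ mod~$2$, for each $\fp\notin S$.
\end{enumerate}
Then, in expected time polynomial in the length of the input and in $2^\omega$, we can find a rotation $\gamma$ of $V$ with spinor norm $\mu$, close to $\sigma_\fp$ for $\fp\in S$, and with $\gamma L'_\fp=L_\fp$ for $\fp\notin S$.
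\end{theorem}

\begin{proof}
Weak approximation gives a rotation $g$ close to every~$\sigma_\fp$. Then $\mu/\theta(g)$ is a square at each $\fp\in S$, and positive wherever $V$ is definite. By Lemma~\ref{lem-norms} it is the spinor norm of a rotation $\alpha$ that is close to the identity on~$S$. All the parities $\e_\fp(\alpha gL',L)$ vanish. Apply Theorem~\ref{thm-clearing} to these two lattices, and multiply the result by $\alpha g$.
\end{proof}

It remains to handle the bad primes. Over $\Z_2$, the calculus of \cite{AGM} decides local isometry at a glance. We need the isometries themselves and their spinor norms, over any dyadic field. In fixed rank a bounded search provides them.

\begin{lemma}[Bad primes]
\label{lem-local}
Given lattices $L,L'$ on $V$ and a prime $\fp$, we can find the set $\Theta_\fp$ of spinor norms of rotations carrying $L'_\fp$ to $L_\fp$, and one such rotation for each element of~$\Theta_\fp$.
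\end{lemma}

\begin{proof}
Suppose $\fp$ lies over an odd prime $p$. Diagonalizing decides whether the lattices are isometric, and gives an isometry if they are \cite[92:2]{OMeara}. The group $O(L_\fp)$ is generated by a pro-$p$ group, whose elements are squares, and the groups of the Jordan constituents. The group of a constituent is generated by the reflections in vectors whose norms generate its scale. These norms fill one square class if the constituent has rank~$1$, and two otherwise. So we know the image of $O(L_\fp)$ under $(\det,\theta)$, with explicit preimages. This is all we need.

Suppose $\fp$ is dyadic, and write $x^*$ for the adjoint of an endomorphism $x$ of~$V_\fp$. Let $A$ consist of the $x$ with $xL'_\fp\subseteq L_\fp$ and $x^*L_\fp\subseteq L'_\fp$. Let $R$ be the ring of those $x$ for which $x$ and $x^*$ both map $L'_\fp$ into itself. The set $A/8\fp A$ has bounded size. For each representative $x$ with $x^*x\equiv1$ mod $8\fp R$, the binomial series defines $(x^*x)^{-1/2}\in1+4\fp R$. Then $\tilde x=x(x^*x)^{-1/2}$ is an isometry $L'_\fp\to L_\fp$.

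Any isometry $\sigma\colon L'_\fp\to L_\fp$ is congruent to one of these $x$, and then $\sigma^{-1}\tilde x\in1+4\fp R$. The binomial series gives a square root $s\in1+2\fp R$ of $\sigma^{-1}\tilde x$. The element $s^*s$ lies in $1+2\fp R$ and has square~$1$, so it equals~$1$. Thus $\sigma$ and $\tilde x$ differ by the square of an isometry, and have the same determinant and spinor norm. So the $\tilde x$ exhibit all the possibilities.
\end{proof}

When $S\supseteq S_0$, we can find a totally positive $\nu\in F$ satisfying condition~(3) of Theorem~\ref{thm-approximation}. Namely, take $g$ from Lemma~\ref{lem-matching}, and let $\nu$ generate the $\fn$-part of $\theta(g)$ over $\oo[1/S]$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $S$ consist of $S_0$ and the bad primes. The invariants at $S\cup\infty$ and the determinants decide whether the underlying spaces are isometric. If so, we identify them by Lemma~\ref{lem-rational}. It is enough to look for a rotation taking $L'$ to $L$, and then to do the same after reflecting~$L'$.

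If there is such a rotation, its spinor norm $\mu$ satisfies (1) and~(3), and lies in $\Theta_\fp$ for each $\fp\in S$. Condition~(3) says that $\mu/\nu$ is an $S$-unit up to squares. Each $\Theta_\fp$ is empty or a coset of a subgroup. So the conditions on this $S$-unit form a system of linear equations over $\Z/2$, of polynomial size. If it has no solution then there is no such rotation. If it has one, choose the $\sigma_\fp$ by Lemma~\ref{lem-local} and apply Theorem~\ref{thm-approximation}. The resulting $\gamma$ carries $L'_\fp$ to $L_\fp$ at every prime, so $\gamma L'=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pip}]
Let $\OO$ be the given order and $\OO'$ the left order of~$I$. Let $V$ be the space of trace~$0$ quaternions under the reduced norm. It is anisotropic at just the ramified places. Its rotations are the conjugations, and the spinor norm is the reduced norm. The lattices $\OO\cap V$ and $\OO'\cap V$ are unimodular outside the set $S$ of primes dividing twice the discriminant.

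If $I$ is principal, then $\nrd I$ has a generator $\mu$ that is positive at the ramified real places. Since $F$ is fixed, we can test this and find~$\mu$. For $\fp\in S$ we find a generator $\alpha_\fp$ of $I_\fp$ with norm~$\mu$. Indeed, every unit of $\oo_\fp$ is the norm of a unit of the Eichler order $\OO_\fp$. So, with probability bounded below, a random element of $I_\fp$ is a generator whose norm is $\mu$ times a square.

Apply Theorem~\ref{thm-approximation} to move $\OO\cap V$ to $\OO'\cap V$, taking $\sigma_\fp$ to be conjugation by~$\alpha_\fp$. Condition~(3) holds because $I$ is locally principal. We get conjugation by some $\alpha$, which we rescale to have norm~$\mu$. For $\fp\in S$, the element $\alpha_\fp^{-1}\alpha$ has norm~$1$ and acts almost trivially, so it is close to $\pm1$ and is a unit of~$\OO_\fp$. For $\fp\notin S$, the ideal $\alpha^{-1}I_\fp$ of $\OO_\fp\cong M_2(\oo_\fp)$ is two-sided of norm~$1$, so it equals~$\OO_\fp$. Hence $I=\alpha\OO$.
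\end{proof}

\begin{corollary}[Sublattices and summands]
\label{cor-sublattices}
Suppose $L$ is indefinite of rank $n$, and $L_0$ has rank${}\leq n-3$ and embeds in it at each real place. Suppose given the bad primes of both, and an embedding $(L_0)_\fp\to L_\fp$ at each of them. Then we can find an embedding $L_0\to L$ close to the given ones. If these are all primitive, or all have summands as their images, then the same holds for the global embedding.
\end{corollary}

\begin{proof}
By the Hasse-Minkowski theorem, $V=FL$ is isometric to $FL_0\oplus V_1$ for a described space~$V_1$. Lemma~\ref{lem-split-off} gives a diagonal lattice $L_1$ on $V_1$ with factored entries, and Lemma~\ref{lem-rational} lets us regard $L'=L_0\oplus L_1$ as a lattice on~$V$. Let $S$ contain $S_0$ and all the bad primes. At the newly added primes $L_0$ and $L$ are unimodular, and we choose any local embedding. Extend the local embeddings to isometries $\sigma_\fp$ of~$V_\fp$. Since $\dim V_1\geq3$, we can adjust them on $V_1$ to be rotations of spinor norm~$\nu$. Now apply Theorem~\ref{thm-approximation} with $\mu=\nu$. Being primitive and being a summand are local conditions, preserved under approximation, and both are automatic outside~$S$.
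\end{proof}

\section{Solutions of the norm equation}
\label{sec-sieve}

\noindent
Finally we prove Theorem~\ref{thm-norm-equation}. We first count solutions, and then show how to sample them. The count follows Iwaniec's treatment of primes $x^2+y^2+1$ \cite{Iwaniec}. The extra work is to make it uniform in $K$ and in the coefficients.

We need two results from the literature. Given $Y$, put $X=Y^r$. Let $\mathcal P$ be the set of $\ell\in\oo$ that generate prime ideals, with $0<\ell_v\leq2Y$ for all $v$ and $\ell_v>Y$ for some~$v$. Let $\mathcal E(\fq)$ be the largest absolute difference between $|\mathcal P|/\varphi(\fq)$ and the number of elements of $\mathcal P$ in an invertible class mod~$\fq$.

\begin{theorem}[Hinz \cite{Hinz}; see {\cite[\S2.1]{CHLPT}}]
\label{thm-hinz}
We have $|\mathcal P|\asymp X/\log X$, and for any $\e,A>0$,
\[
\sum_{\nm{\fq}\leq X^{1/2-\e}}\mathcal E(\fq)\ll_{\e,A}X(\log X)^{-A}.
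\]
\end{theorem}

\begin{theorem}[The half-dimensional sieve {\cite[Thm.~11.13 and Ch.~14]{FI}}]
\label{thm-sieve}
Let $\mathcal A$ be a finite set with a subset $\mathcal A_p$ for each rational prime~$p$. For squarefree $k$ write $|\bigcap_{p\mid k}\mathcal A_p|=g(k)X'+r_k$, where $g$ is multiplicative and $0\leq g(p)<1$. Put $\Pi(w)=\prod_{p<w}(1-g(p))$, and suppose that for $2\leq w<w'$,
\begin{equation}
\label{EqDimension}
\frac{\Pi(w)}{\Pi(w')}\leq\Bigl(\frac{\log w'}{\log w}\Bigr)^{1/2}\Bigl(1+\frac{C}{\log w}\Bigr).
\end{equation}
If $D=y^s$ with $1\leq s\leq2$, then the number of elements lying in no $\mathcal A_p$ with $p<y$ is at least
\[
X'\,\Pi(y)\Bigl(c_1\sqrt{s-1}-O_C\bigl((\log D)^{-1/6}\bigr)\Bigr)-\sum_{k\leq D}|r_k|,
\]
where $c_1>0$ is absolute.
\end{theorem}

We will use two simple facts repeatedly. A residue class mod $\fq$ has
\begin{equation}
\label{EqPoints}
c_FX/\nm{\fq}+O\bigl((X/\nm{\fq})^{1-1/r}+1\bigr)
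\end{equation}
points in the cube $0<\ell_v\leq2Y$. And a nonzero integral ideal of $F$ or $K$ has ${}\ll(\log X)^{r-1}$ generators in any region $|x_v|\leq R_v$ with $\prod R_v\leq X^2$, by the unit theorem.

\smallskip
\emph{Parameters:}
Represent the classes of $(\oo_K/Z)^\times$ by the elements $z$ whose coordinates in a reduced basis of $\oo_K$ lie in $[0,Z)$. For each $z$ write $a=N(z)$. It is prime to $b\rho$, and $\nm{a}\ll\Delta^rZ^{2r}$. Let $\fd$ be the relative discriminant of $K/F$. It divides $b$, and $\nm{\fd}\leq\Delta$.

Let $\delta<1/100$ be a small constant, to be chosen in terms of $F$ alone. Choose $Y$ so that $\log X$ is about a large constant multiple of $\Delta+\log Z$. Then we may assume that $X$ is large in terms of $\delta$, and that for every~$z$,
\[
\Delta\leq\log X,\qquad\nm{ab\rho\fd}\leq X^{\delta/10}.
\]

Let $v_0$ be a real place where $b$ is positive. Multiplying $b$ by the square of a unit is harmless, as the unit can be absorbed into~$\eta$. So we may arrange that $\rho_v\ll4Y|b_v|\leq\rho_v$ for all $v\neq v_0$. The product formula then gives $\rho_{v_0}\ll Yb_{v_0}$. Define
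\[
\mathcal A=\{\ell\in\mathcal P:\ \ell\equiv1\bmod\fd,\quad b\ell\equiv-\rho\bmod a\},
\qquad m=(\rho+b\ell)/a.
\]
For $\ell\in\mathcal A$, the integer $m$ is totally positive and prime to~$b$. Its conjugates satisfy
\begin{equation}
\label{EqBox}
m_v\leq R_v=(\rho_v+2Y|b_v|)/a_v,\qquad\prod_vR_v\asymp X\nm{b}/\nm{a}.
\end{equation}
Also $am\equiv1$ mod $\fd$, so $m$ is a local norm from $K$ at every ramified prime. By Hilbert reciprocity, \emph{$m$ has an even number of inert prime factors}, counted with multiplicity. If it has none, then it is a local norm everywhere, hence a global norm. In that case we call $\ell$ \emph{useful}.

\begin{lemma}
\label{lem-average}
At least $7/8$ of the $z$ satisfy
\begin{equation}
\label{EqTypical}
\sum_{\nm{\fq}\leq X^{1/2-\delta}}\mathcal E(a\fd\fq)\leq\frac{X}{\nm{a}\log^4X}.
\end{equation}
\end{lemma}

\begin{proof}
Sum the left side over $z$. Each modulus $\fk=a\fd\fq$ has norm at most $X^{1/2-\delta/2}$. It arises ${}\ll t(\fk)^2(\log X)^{r-1}$ times, where $t$ counts ideal divisors, because $z$ must divide it. Use the Cauchy-Schwarz inequality, with the trivial bound $\mathcal E(\fk)\ll X/\varphi(\fk)$ in one factor and Theorem~\ref{thm-hinz} in the other. The total is ${}\ll_{\delta,A}X(\log X)^{-A}$ for every~$A$. There are ${}\gg Z^{2r}/\log X$ values of $z$, and each has $\nm{a}\ll Z^{2r}(\log X)^r$. So the claim follows from Markov's inequality.
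\end{proof}

\begin{lemma}
\label{lem-count}
If $z$ satisfies \eqref{EqTypical}, then at least $X/(\nm{a}\log^3X)$ elements of $\mathcal A$ are useful.
\end{lemma}

\begin{proof}
In this proof, constants implied by $\ll$ do not depend on~$\delta$. Let $\mathcal I$ be the set of primes of $F$ that are inert in $K$ and do not divide $b\rho$. Since $c\mid b$, they all lie over rational primes greater than~$\Delta$. Let $\mathcal A_p$ consist of the $\ell$ for which $m$ is divisible by a member of $\mathcal I$ lying over~$p$. Put
\[
X'=|\mathcal P|/\varphi(a\fd),\qquad y=X^{1/2-3\delta},\qquad D=X^{1/2-2\delta}.
\]

\emph{The density.}
For a squarefree product $\fq$ of members of $\mathcal I$, the condition $\fq\mid m$ puts $\ell$ in one invertible class mod $a\fd\fq$. So it holds for $h(\fq)X'$ elements of $\mathcal A$, with error at most $\mathcal E(a\fd\fq)$. Here $h$ is multiplicative, and $h(\fp)$ is $1/\nm{\fp}$ if $\fp\mid a$ and $1/(\nm{\fp}-1)$ otherwise. We define $1-g(p)$ as the product of the $1-h(\fp)$ over the $\fp\in\mathcal I$ above~$p$.

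Apply \eqref{EqPrimes} to the trivial character and the character of $K/F$. For $\Delta\leq w<w'$ it gives
\[
\sum_{\substack{\fp\text{ inert}\\w\leq\nm{\fp}<w'}}\frac1{\nm{\fp}}
=\frac12\log\frac{\log w'}{\log w}+O\Bigl(\frac1{\log w}\Bigr).
\]
Primes of degree${}>1$ are negligible, and $g(p)=0$ for $p\leq\Delta$. So \eqref{EqDimension} holds with $C$ depending only on~$F$. In particular,
\begin{equation}
\label{EqMainTerm}
X'\,\Pi(y)\gg X/(\nm{a}\log^{5/2}X).
\end{equation}

\emph{The remainders.}
By inclusion-exclusion over the primes above each $p$, the sum $\sum_{k\leq D}|r_k|$ is at most the sum of the errors for those $\fq$ such that the radical of $\nm{\fq}$ is${}\leq D$. The terms with $\nm{\fq}\leq X^{1/2-\delta}$ are covered by \eqref{EqTypical}. For each other term, $\nm{\fq}$ is divisible by a square greater than $X^\delta$. The sum of $h(\fq)$ over these is at most $X^{-\delta/2+o(1)}$. Also, $\nm{m}\ll X^{1+\delta/10}$ by \eqref{EqBox}, so only $O(X^{1+\delta/10-\delta/2})$ values of $\nm{m}$ have such a square factor. Each value accounts for $X^{o(1)}$ pairs $(m,\fq)$. So these terms contribute at most $X^{1-\delta/3}$, and the whole remainder is negligible compared with \eqref{EqMainTerm}.

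Since $\log D/\log y\geq1+2\delta$, Theorem~\ref{thm-sieve} leaves
\begin{equation}
\label{EqSurvivors}
\gg\delta^{1/2}X'\,\Pi(y)
\end{equation}
survivors. We discard those with $\nm{\ell}\leq X^{1/3}$, which are negligible in number. For the others, $\ell$ does not divide $\rho$, so $m$ is prime to $b\rho$.

\emph{Survivors that are not useful.}
The inert factors of $m$ now lie over primes${}\geq y$. Their number is even, and $\nm{m}\leq X^{1+\delta}<y^3$. So if $\ell$ is not useful then
\[
(m)=\fk\fp_1\fp_2,\qquad\nm{\fk}\leq w=X^{7\delta},\qquad y\leq\nm{\fp_1}\leq X^{1/2+\delta},
\]
where $\fp_1,\fp_2$ are inert and $\fk$ is a product of split primes not dividing $b\rho$. Fix $\fk$ and~$\fp_1$. Then $\ell$ lies in one class modulo $\ff=a\fd\fk\fp_1$, and $\nm{\ff}\leq X^{2/3}$.

Let $\kappa>0$ be small in terms of $r$. A prime $\fp$ above $p<X^\kappa$ divides neither $\ell$ nor $(m)/\fk\fp_1$. Of the $\nm{\fp}$ subclasses mod $\ff\fp$, this excludes two if $\fp\nmid ab\rho\fk$, and at least one if $\fp$ divides $ab\rho\fk$ but not~$\fd$. We apply the usual upper bound sieve in bounded dimension \cite[Ch.~6]{FI} to the points of the class in the cube. By \eqref{EqPoints} its remainders are negligible. So the number of possible $\ell$ is
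\[
\ll\frac{X}{\nm{\ff}\log^2X}\cdot
\frac{\nm{a\fk}}{\varphi(a\fk)}\,\frac{\nm{b\rho}}{\varphi(b\rho)}\,\frac{\nm{\fd}}{\varphi(\fd)}
\ll\frac{X'}{\log X}\cdot\frac{\nm{b\rho}}{\varphi(b\rho)}\cdot\frac1{\varphi(\fk)\nm{\fp_1}}.
\]
By Mertens' theorem, the sum of $1/\nm{\fp_1}$ is ${}\ll\delta$. For the sum over $\fk$, Mertens' theorem and \eqref{EqDimension} give
\begin{align*}
\frac{\nm{b\rho}}{\varphi(b\rho)}\sum_\fk\frac1{\varphi(\fk)}
&\ll\prod_{\nm{\fp}\leq w,\ \fp\notin\mathcal I}\Bigl(1-\frac1{\nm{\fp}}\Bigr)^{-1}\\
&\ll\Pi(w)\log w\ll\delta^{1/2}\,\Pi(y)\log X.
\end{align*}
Altogether, ${}\ll\delta^{3/2}X'\,\Pi(y)$ survivors fail to be useful. We fix $\delta$ so small that this is at most half the number in \eqref{EqSurvivors}. The lemma now follows from \eqref{EqMainTerm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-norm-equation}]
We cannot recognize a useful $\ell$ by factoring $m$, so we sample $\xi$ instead. List the ideals of $\oo_K$ of norm${}\leq\sqrt\Delta$, and replace each by an equivalent ideal $\fa$ prime to~$b$. These represent all the ideal classes. Let $\mathcal J$ be the list of the ideals $\fa/\bar\fa$. Its length is polynomial in~$\Delta$.

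Suppose $x\in F$ is a norm from $K$, and also generates the relative norm of an ideal~$\fb$. Then $x=N(\xi)$ for some $\xi\in\fb J$ with $J\in\mathcal J$. Indeed, for any $\xi$ of norm $x$, the ideal $\xi\fb^{-1}$ has norm~$1$, so it has the form $\fa/\bar\fa$. Multiplying $\xi$ by a suitable $\alpha/\bar\alpha$ replaces $\fa$ by any equivalent ideal. So each useful $\ell$ gives some $J\in\mathcal J$ and $\xi\in J$ with
\begin{equation}
\label{EqXi}
N(\xi)=m,\qquad|\xi_v|^2\leq R_v,\qquad N(z\xi)\equiv1\bmod b.
\end{equation}

To sample, first choose $J$ at random. Next choose $z\xi$ mod~$b$ uniformly in the kernel of the norm on $(\oo_K/b)^\times$. Modulo the part of $b$ prime to $\Delta$, we do this by taking $\bar x/x$ for a random unit~$x$. Modulo the other part, the residue fields have size polynomial in $\Delta$, so we can compute the unit groups and the kernel explicitly \cite[\S4.2]{Cohen}. Every unit congruent to $1$ mod $\fd$ is a norm, so the kernel has order at most $\Delta\nm{b}^2/\varphi(b)\ll\nm{b}\log^2X$.

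We have now chosen a coset of $bJ$ in~$J$. With respect to the form $\sum_v|\xi_v|^2/R_v$, the lattice $bJ$ has covolume ${}\asymp\sqrt\Delta\,\nm{ab}/X$. Since it is an ideal, its nonzero vectors have length ${}\gg(\nm{ab}/X)^{1/2r}$. It follows that the vectors of a reduced basis have length ${}\ll\sqrt\Delta\,(\nm{ab}/X)^{1/2r}$, which is less than~$1$. So the points of the coset with $|\xi_v|^2\leq R_v$ lie in a coordinate box containing ${}\ll X/\nm{ab}$ points. We choose $\xi$ uniformly from this box.

Each pair $(J,\xi)$ as in \eqref{EqXi} is chosen with probability at least $\nm{a}X^{-1}(\log X)^{-O(1)}$. Automatically $N(\xi)\in\oo$. We accept $\xi$ if $\ell=(aN(\xi)-\rho)/b$ lies in $\mathcal A$, which is a primality test together with some inequalities and a congruence. Distinct useful $\ell$ come from distinct~$\xi$. So if $z$ satisfies \eqref{EqTypical}, then Lemma~\ref{lem-count} shows that a trial is accepted with probability at least $(\log X)^{-O(1)}$. We make enough trials to succeed with probability $7/8$ in that case, and report failure if none is accepted. By Lemma~\ref{lem-average}, the overall probability of failure is at most $1/4$.

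It remains to find $\eta$. Since $\ell$ is totally positive and congruent to $1$ mod $\fd$, it is a local norm away from the prime~$(\ell)$. By reciprocity it is one there too. So it is a global norm, and $\ell\oo_K=\fl\bar\fl$ for a prime $\fl$ that we can compute. As shown above, some $\fl J$ contains an element of norm~$\ell$. Every nonzero $\eta\in\fl J$ has norm divisible by $\ell$, so $\sum_v|\eta_v|^2/\ell_v\geq r$, with equality just when $N(\eta)=\ell$. We therefore find $\eta$ by computing a shortest vector of each $\fl J$ for this form. All the steps take time polynomial in $\log X$ and the length of the input, as required.
\end{proof}

\end{document}
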